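\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
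\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Quasi-$F$-splitting of strictly log canonical threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an isolated non-klt point of a numerically $\Q$-Gorenstein threefold in characteristic $p>5$ is quasi-$F$-split. This happens exactly when the point is log canonical, its index is prime to $p$, and its index one cover does not come from a supersingular K3 or abelian surface. In arbitrary dimension and without any $\Q$-Gorenstein hypothesis, we show that a quasi-$F$-split variety has a log canonical pluri-anticanonical system of explicit degree, provided that one Witt vector cohomology group is torsion free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hara and Watanabe \cite{HW02} showed that $\Q$-Gorenstein normal $F$-pure singularities are log canonical. The converse already fails for the cone over a supersingular elliptic curve. Yobuko's quasi-$F$-splitting is a weakening of $F$-purity that admits this cone.

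\begin{definition}[\cite{Yob19}]
A variety $X$ of characteristic $p>0$ is \emph{$n$-quasi-$F$-split} if the restriction map $W_n\cO_X\to\cO_X$ factors $W_n\cO_X$-linearly through $F\colon W_n\cO_X\to F_*W_n\cO_X$. It is \emph{quasi-$F$-split} if this holds for some $n$.
\end{definition}

Asking for a similar condition on every power of $F$ gives the stronger notion of quasi-$F^\infty$-splitting \cite{TWY}.

Sato, Takagi and Yoshikawa \cite{STY} proved that numerically $\Q$-Gorenstein quasi-$F^\infty$-split singularities are numerically log canonical. They also settled dimension two over perfect fields: a normal surface singularity that is not klt is quasi-$F$-split if and only if it is log canonical of index prime to $p$. In dimension three, $\Q$-factorial klt singularities are quasi-$F$-split when $p>41$ \cite{KTTWYY2}. Beyond the klt case there is a new obstruction, since cones over supersingular K3 and abelian surfaces are log canonical but not quasi-$F$-split (see \cite{KTY26}). We show that, at an isolated non-klt point, it is the only new obstruction.

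Call a closed point $x$ an \emph{isolated non-klt point} of $(X,\Delta)$ if $K_X+\Delta$ is numerically $\Q$-Cartier and the pair is numerically klt on a punctured neighborhood of $x$, but not at $x$. Log canonicity is not part of this definition. A log canonical threefold singularity of index one is \emph{of supersingular type} if exactly one divisor over it has discrepancy $-1$, and this divisor is birational to a K3 surface of infinite height or to an abelian surface of $p$-rank zero.

\begin{theoremA}\label{A}
Let $X$ be a normal threefold over an algebraically closed field of characteristic $p>5$, let $\Delta$ be a boundary with standard coefficients, and let $x$ be an isolated non-klt point of $(X,\Delta)$. The following conditions on the localization at $x$ are equivalent.
\begin{enumerate}
\item $(X,\Delta)$ is quasi-$F$-split.
\item $(X,\Delta)$ is quasi-$F^\infty$-split.
\item $K_X+\Delta$ is $\Q$-Cartier of index prime to $p$, the pair $(X,\Delta)$ is log canonical, and its index one cover is not of supersingular type.
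\end{enumerate}
If the pair is $n$-quasi-$F$-split, then the index divides $p^l-1$ for some $1\le l\le n$.
\end{theoremA}

No Cohen--Macaulay or liftability hypothesis is made. Together with \cite[Theorem A]{KTTWYY2}, the theorem gives a classification that includes all isolated $\Q$-factorial threefold singularities in characteristic $p>41$.

\begin{corollaryA}\label{B}
Let $X$ be a normal $\Q$-factorial threefold over an algebraically closed field of characteristic $p>41$, and suppose that $X$ is klt outside a closed point $x$. Then $\cO_{X,x}$ is quasi-$F$-split if and only if either it is klt, or it is log canonical of index prime to $p$ and its index one cover is not of supersingular type.
\end{corollaryA}

Fujino and Takagi \cite{FT13} related the $F$-purity of such points to the ordinarity of a minimal log canonical center. They work with reductions of a fixed complex singularity, so the prime is large in terms of the singularity. Baudin \cite{Bau26} used dlt modifications to deduce log canonicity from quasi-$F^e$-splitting when $p^{e+1}$ does not divide the index and resolutions exist. He also showed that (1) does not imply (2) for threefolds in characteristic $2$.

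The non-klt point in Theorem \ref{A} has to be isolated. Example \ref{ex} gives, for every odd $p$, a log canonical threefold hypersurface that is not quasi-$F$-split, although its exceptional divisor is a smooth family of elliptic curves.

Here is the idea of (3)$\Rightarrow$(2). As in \cite{STY}, we pass to the exceptional divisor $E$ of a dlt model. The surface argument then uses Kawamata--Viehweg vanishing for birational maps of surfaces and the Cartier operator on a log resolution. We instead filter Witt vectors by their pole order along an anti-ample exceptional divisor with \emph{rationally independent real coefficients}. Each graded piece of nonzero weight is then a Witt divisorial sheaf on a single component of $E$, where Frobenius acts injectively on top cohomology. The weights are dense in $\R$, so injectivity on graded pieces is not enough by itself. We use ampleness to show that an element killed by Frobenius must have a leading term (Theorem \ref{thm:inv}).

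The last section treats the passage from quasi-$F$-splitting to log canonicity in every dimension and characteristic. An $F$-splitting is a section of $(1-p)K_X$, and its divisor provides a log canonical boundary \cite{SS10}. A quasi-$F$-splitting is not a section of a line bundle, but it still forces good sections to exist.

\begin{theoremA}\label{C}
Let $X$ be a normal $n$-quasi-$F$-split variety of dimension $d$ over an algebraically closed field, either affine or projective. Write $H^j(-)$ for $H^j(X,-)$ in the projective case, and for local cohomology at an arbitrary closed point in the affine case. Assume that $H^d(W\cO_X(K_X))$ has no $p$-torsion. This holds, for instance, if $H^{d-1}(\cO_X(p^lK_X))=0$ for all $l\ge0$.

Then for every prime divisor $E$ over $X$ there are $1\le l\le n$ and an effective $\Q$-divisor $\Delta$ such that $(p^l-1)(K_X+\Delta)\sim0$ and $a_E(X,\Delta)\ge-1$. Thus $(X,\frac1N|{-NK_X}|)$ is log canonical for $N=\operatorname{lcm}(p-1,\dots,p^n-1)$.
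\end{theoremA}

For affine $X$, the conclusion is log canonicity in the sense of de Fernex--Hacon \cite{dFH09}, formulated with limiting discrepancies and attained at the explicit level $N$. We have not been able to remove the torsion hypothesis, and we do not classify threefolds with a curve of non-klt points.

\section{Preliminaries}

\subsection{Witt divisorial sheaves}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Let $Z$ be a normal integral scheme of dimension $d$, projective over the local ring $(R,\m)$ of a closed point of a $k$-variety. We allow $R=k$. We write $H^j_\m$ for cohomology with support in the closed fiber.

For an $\R$-divisor $D$ put $\cO_Z(D)=\cO_Z(\rd D)$. For a reduced divisor $S$, let $W_n\cI_S(D)$ be the sheaf of Witt vectors of rational functions whose $a$-th entry lies in $\cO_Z(p^aD-S)$, for $0\le a<n$. If $S=0$ we write $W_n\cO_Z(D)$. There are maps $F\colon W_n\cI_S(D)\to F_*W_n\cI_S(pD)$ and exact sequences
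\begin{equation}\label{eq:V}
0\to F^a_*W_{n-a}\cI_S(p^aD)\xrightarrow{V^a}W_n\cI_S(D)\to W_a\cI_S(D)\to0,
\end{equation}
with $FV=VF=p$; see \cite[\S2]{STY}. Real coefficients cause no difficulty, because the Witt addition polynomials are weighted homogeneous.

Dropping the subscript $n$ inside a cohomology group means taking the inverse limit over $n$. The finite-level groups $H^j_\m$ are Artinian, so these limits are exact.

\subsection{Pure quasi-$F$-splitting}
Let $\Theta$ be a $\Q$-boundary on $Z$ and $S=\rd\Theta$. By \cite[Proposition 3.9]{STY}, the pair $(Z,\Theta)$ is \emph{purely $n$-quasi-$F^e$-split} if and only if
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{every element of $H^d_\m(W_n\cI_S(K_Z+\Theta))$ killed by $F^e$}\\
\text{restricts to zero in $H^d_\m(\cO_Z(K_Z))$.}
\end{gathered}
\end{equation}
The word ``purely'' is omitted when $S=0$. The exponent $\infty$ means that for every $e$ the condition holds for some $n$. We use three further facts.

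\begin{itemize}
\item[(Q1)] If $K_Z+S\sim0$ and $F$ is injective on $H^d_\m(W\cI_S)$, then $(Z,S)$ is purely quasi-$F^\infty$-split \cite[Proposition 3.14]{STY}.
\item[(Q2)] If $(Z,\Theta)$ is purely $n$-quasi-$F$-split, there is a $W_n\cO_Z$-linear map $\varphi\colon F_*W_n\cI_S(p\Theta)\to\cO_Z$ such that $\varphi F$ is the restriction map on $W_n\cI_S(\Theta)$ \cite[Remark 3.12]{STY}.
\item[(Q3)] For a local pair with standard coefficients and index prime to $p$, being purely $n$-quasi-$F^e$-split is equivalent to the same property of its index one cover \cite[Proposition 3.21 and its proof]{STY}.
\end{itemize}

The vanishing below is a form of the Kawamata--Viehweg theorem of \cite{KTTWYY1}. We include its short proof.

\begin{lemma}\label{lem:split}
Let $(Z,\Theta)$ be purely $n$-quasi-$F$-split, and let $D$ be an $\R$-divisor with $\Supp\{D\}\subset S$.
\begin{enumerate}
\item The kernel of $F$ on $H^d_\m(W\cO_Z(D))$ is contained in the image of $V$.
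\item If $H^{d-1}_\m(\cO_Z(p^aD))=0$ for all $a\ge0$, then this kernel is zero.
\item If $D$ is ample and the components of $S$ are $\Q$-Cartier, then $H^j(Z,\cO_Z(D))=0$ for $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rd{p^a\{D\}}\le(p^a-1)S$. Restrict $\varphi$, twist by $\rd D$ on the regular locus, and extend by reflexivity of the target. This gives
\[
\varphi_D\colon F_*W_n\cO_Z(pD)\to\cO_Z(D)
\]
such that $\varphi_DF$ is the restriction map. Assertion (1) follows. In (2) all the maps $V$ are injective. Applying (1) to $D,pD,\dots$ shows that an element of the kernel is infinitely $V$-divisible, hence zero.

For (3), perturb $D$ along $S$ to an ample $\Q$-divisor with the same round-down. By Serre vanishing and descending induction, we may assume the assertion for all $p^aD$ with $a\ge1$. The cokernel $Q$ of the injection
\[
FV\colon F_*W_{n-1}\cO_Z(pD)\to F_*W_n\cO_Z(pD)
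\]
then has no higher cohomology. The maps $F$ and $\varphi_D$ exhibit $\cO_Z(D)$ as a direct summand of $Q$.
\end{proof}

\subsection{A dlt model with an ample exceptional divisor}
Until the end of the proof of Theorem \ref{A}, assume $p>5$. We use the following results on threefolds over $k$.

\begin{itemize}
\item[(M1)] There are projective log resolutions, dominating any given model, whose exceptional locus supports a relatively ample divisor \cite{CP19,KW24}.
\item[(M2)] For a $\Q$-factorial dlt pair, projective and birational over a base, the relative MMP with ample scaling exists and terminates \cite{Bir16,BW17,Wal18}.
\item[(M3)] Let $(Y,B)$ be klt and projective over a base. If $D$ is relatively nef and $D-K_Y-B$ is relatively nef and big, then $D$ is relatively semiample. Real coefficients are allowed \cite{BW17}.
\item[(M4)] If $(Y,\Theta)$ is dlt, then the components of $\rd\Theta$ are normal, and $\cO_Y(D)$ is Cohen--Macaulay for every $\Q$-Cartier $\Z$-divisor $D$ \cite{ABL22,BK23}.
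\end{itemize}

The next construction, including the use of independent coefficients, follows Koll\'ar \cite{Kol21}.

\begin{lemma}\label{lem:model}
Let $x\in(X,\Delta)$ be as in Theorem \ref{A}. After shrinking $X$, there is a projective birational morphism $f\colon Y\to X$, which is an isomorphism outside $x$, with the following properties. Put $\Delta_Y=f^{-1}_*\Delta$.
\begin{enumerate}
\item $f^{-1}(x)_{\rm red}$ is a connected divisor $E=\sum E_i$ with $\Q$-Cartier components.
\item $(Y,E+\Delta_Y)$ is dlt, and $\Lambda=K_Y+E+\Delta_Y$ is $f$-nef.
\item There is $G=\sum g_iE_i$ with $-G$ ample over $X$, where the $g_i$ are positive real numbers, linearly independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution $W$ as in (M1) on which the numerical pullback of $K_X+\Delta$ is numerically trivial over $X$. Let $\Theta_W$ be the reduced exceptional divisor plus the strict transform of $\Delta$. Choose an ample exceptional $\R$-divisor $H$ with $\Q$-linearly independent coefficients such that $K_W+\Theta_W+H$ is ample. Its coefficients are negative.

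The $(K_W+\Theta_W)$-MMP over $X$ with scaling of $H$ ends with a $\Q$-factorial dlt pair $(Y',\Theta')$. Write $\Lambda'=K_{Y'}+\Theta'$, and let $H'$ be the transform of $H$. For some $\varepsilon_0>0$, the divisor $\Lambda'+\varepsilon H'$ is nef for $0\le\varepsilon\le\varepsilon_0$. Fix $0<\varepsilon\ll\varepsilon_0$. The pair $(Y',\Theta'+\varepsilon H')$ is klt, so by (M3) this divisor defines a contraction $h\colon Y'\to Y$ over $X$.

A curve contracted by $h$ has degree zero on both $\Lambda'$ and $H'$. By independence, it has degree zero on each component of $H'$. By (M3) over $Y$, these components and $\Lambda'$ descend to $\Q$-Cartier divisors.

Let $U\subset Y'$ be the open set over which the MMP is an isomorphism. It contains the generic points of all divisors and all log canonical centers. The divisor $\Lambda'+H'$ is the transform of an ample divisor, so it is positive on every complete curve over $X$ meeting $U$. Hence $h$ is an isomorphism on $U$. It follows that $h$ is small and that the pair on $Y$ is dlt.

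Now $\Lambda\equiv_X\sum a_iE_i$, where the $E_i$ are the exceptional divisors of $Y\to X$ and the $a_i$ are their log discrepancies. The negativity lemma gives $a_i\le0$, so each $E_i$ lies over $x$. The ample divisor $\Lambda+\varepsilon h_*H'$ is numerically a negative combination of the $E_i$. Thus $E$ is the whole exceptional locus, and a small perturbation gives $G$. Finally $E\ne0$, since otherwise $Y=X$ and the pair would be klt.
\end{proof}

\begin{setting}\label{set}
We replace $X$ by $\Spec R$, where $(R,\m)=\cO_{X,x}$, and keep the notation of Lemma \ref{lem:model}. We put $U=X\setminus\{x\}=Y\setminus E$.
\end{setting}

\section{Log canonicity and the index}

We work in Setting \ref{set}. Because $\Delta$ has standard coefficients, $\{q\Delta_Y\}\le\Delta_Y$ for every integer $q\ge1$.

\begin{lemma}\label{lem:dual}
Let $0<T\le E$ be reduced, and let $C$ be a $\Z$-divisor such that $H^2(\cO_Y(C)/\cO_Y(C-T))\ne0$. Then, outside a finite subset of $T$, the sheaf
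\[
\cO_Y(K_Y+T-C)/\cO_Y(K_Y-C)
\]
has a section $s$ that is nonzero at some generic point of $T$.

Let $P\ge K_Y+T-C$ be a $\Q$-Cartier $\Q$-divisor, with equality along $T$. For sufficiently divisible $m$ and each $E_i\le T$, the power $s^m$ defines a global section of $\cO_Y(mP)|_{E_i}$. It is nonzero exactly when $s$ is generically nonzero on $E_i$.
\end{lemma}

\begin{proof}
Put $\mathcal Q=\cO_Y(C)/\cO_Y(C-T)$. Since $Y$ is Cohen--Macaulay, $H^2(\mathcal Q)$ is dual to $H^0(\mathcal Ext^1(\mathcal Q,\omega_Y))$. This $\mathcal Ext$ sheaf is pure of dimension two. It equals the displayed quotient wherever $\cO_Y(C)$ is Cohen--Macaulay, that is, outside finitely many points.

The $m$-th powers of two local lifts of $s$ agree modulo $\cO_Y(mP-T)$. The resulting section on $E_i$ extends over the finite set because $E_i$ is normal.
\end{proof}

\begin{proposition}\label{prop:pullback}
If $(X,\Delta)$ is $n$-quasi-$F$-split, then $(Y,E+\Delta_Y)$ is purely $n$-quasi-$F$-split.
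\end{proposition}

\begin{proof}
We claim that $H^2(Y,\cO_Y(q\Lambda-E))=0$ for every integer $q\ge1$. Filter this sheaf by the subsheaves $\cO_Y(q\Lambda-tG)$ with $t>0$. The successive quotients are $\cO_Y(C)/\cO_Y(C-E_i)$, where $tg_i\in\Z$ and $C=\rd{q\Lambda-tG}$.

If one of them has nonzero $H^2$, Lemma \ref{lem:dual} applies with $T=E_i$ and
\[
P=(1-q)\Lambda+\ru{tG}-(E-E_i).
\]
So $P|_{E_i}$ is $\Q$-effective. But $(1-q)\Lambda+tG$ is anti-ample, and it exceeds $P$ by an effective combination of the $E_j$ with $j\ne i$. This is a contradiction. The theorem on formal functions now gives the claim.

By \eqref{eq:V}, the sheaves $W_n\cI_E(q\Lambda)$ have no $H^2$ on $Y$, and they have no $H^3$ because the fibers of $f$ have dimension at most two. The connecting maps
\[
H^3_\m\bigl(W_n\cO_X(q(K_X+\Delta))\bigr)=H^2\bigl(U,W_n\cO_U(q\Lambda)\bigr)\longrightarrow H^3_\m\bigl(W_n\cI_E(q\Lambda)\bigr)
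\]
are therefore isomorphisms. They commute with $F$ and restriction, so \eqref{eq:crit} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:nec}
Suppose that $(X,\Delta)$ is $n$-quasi-$F$-split.
\begin{enumerate}
\item For some $1\le l\le n$ we have $(p^l-1)(K_X+\Delta)\sim0$, and $(X,\Delta)$ is log canonical.
\item If $\Delta=0$ and $K_X$ is Cartier, then $F$ is nonzero on $H^2(E,W_n\cO_E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $H^3_\m(\omega_Y)\to H^3_\m(\cO_Y(K_Y+E))$ is Matlis dual to the inclusion $\m\subset R$, so it is not injective. Hence some class in $H^2(\cO_Y(K_Y+E)/\omega_Y)$ has nonzero image in $H^3_\m(\omega_Y)$. Since $H^2$ is right exact on sheaves supported on $E$, this class lifts to
\[
\xi\in H^2\bigl(W_n\cO_Y(\Lambda)/W_n\cI_E(\Lambda)\bigr).
\]
By Proposition \ref{prop:pullback} and \eqref{eq:crit}, the image of $F\xi$ in $H^3_\m(W_n\cI_E(p\Lambda))$ is nonzero. In particular $F\xi\ne0$. The $V$-filtration then yields $q=p^l$, with $1\le l\le n$, such that
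\[
H^2\bigl(\cO_Y(q\Lambda)/\cO_Y(q\Lambda-E)\bigr)\ne0.
\]

Apply Lemma \ref{lem:dual} with $T=E$, $C=\rd{q\Lambda}$ and $P=(1-q)\Lambda$. As $-P$ is nef, on each $E_i$ the section $s^m$ is either zero or nowhere vanishing. Components of $E$ that meet do so along curves, and $E$ is connected. Hence $s^m$ vanishes nowhere, and $\Lambda\equiv_X0$.

Near a point of $E$ outside the finite set, a local lift $\tilde s$ of $s$ therefore satisfies $\dv(\tilde s)+P=0$. Every component of $\Delta_Y$ meets $E$ in a curve, so $P$ is a $\Z$-divisor. By (M4) the sheaf $\cO_Y(P)/\cO_Y(P-E)$ has depth two at closed points of $E$. Thus $s$ extends to a section of it over all of $E$.

For small $\varepsilon>0$, the divisor $P-\varepsilon G$ is ample with round-down $P-E$. Lemma \ref{lem:split}(3) gives $H^1(Y,\cO_Y(P-E))=0$, so $s$ lifts to $H^0(Y,\cO_Y(P))$. The divisor of the lift meets $E$ in at most finitely many points, and is therefore zero. We conclude that $(q-1)\Lambda\sim0$. Hence $(q-1)(K_X+\Delta)\sim0$ and $f$ is crepant, which proves (1).

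In (2) we have $\Lambda\sim0$, and $\xi$ is an element of $H^2(E,W_n\cO_E)$ with $F\xi\ne0$.
\end{proof}

\section{Frobenius on the exceptional divisor}

\begin{setting}\label{set1}
In Setting \ref{set}, assume further that $\Delta=0$, that $K_X$ is Cartier, and that $X$ is log canonical. Then $K_Y+E\sim0$.
\end{setting}

The different on $E_i$ has integral coefficients. By the description of dlt surface germs \cite[3.35--3.36]{Kol13}, the pair $(Y,E)$ is simple normal crossing at all but finitely many points of $E$. Put $\Gamma_i=(E-E_i)|_{E_i}$. Then $(E_i,\Gamma_i)$ is dlt and $K_{E_i}+\Gamma_i\sim0$. So $E_i$ is smooth along $\Gamma_i$ and has at worst rational double points elsewhere. By adjunction, each connected component of $\Gamma_i$ is an elliptic curve or a cycle of smooth rational curves.

By (M4) and the depth lemma,
\begin{equation}\label{eq:refl}
\cO_Y(C)/\cO_Y(C-E_i)\text{ is a reflexive sheaf of rank one on }E_i
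\end{equation}
for every $\Q$-Cartier $\Z$-divisor $C$. In particular, the intersections $E_i\cap E_j$ are reduced, and $\cO_Y(E_i-E)/\cO_Y(-E)=\cO_{E_i}(-\Gamma_i)$.

If $E$ is irreducible, it is the only divisor of discrepancy $-1$, and its minimal resolution is a K3 or abelian surface because $p>3$. So $X$ is of supersingular type exactly when $E$ is irreducible and this surface is supersingular. The three cases below are those familiar from Kulikov degenerations.

\begin{proposition}\label{prop:E}
In Setting \ref{set1}, the following hold.
\begin{enumerate}
\item If $X$ is of supersingular type, then $F=0$ on $H^2(E,W_n\cO_E)$ for all $n$.
\item Otherwise, $F$ is injective on $H^2(E,W\cO_E)$ and on each $H^2(E_i,W\cI_{\Gamma_i})$. In particular, each $(E_i,\Gamma_i)$ is purely quasi-$F$-split.
\end{enumerate}
\end{proposition}

\begin{proof}
The last assertion follows from the rest by (Q1).

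\emph{Case I: $E$ is irreducible.} Its singularities are rational, so $H^2(E,W\cO_E)$ is the Cartier module of the formal Brauer group of its minimal resolution. In the supersingular case $F=0$ on this module, and hence on its quotients $H^2(E,W_n\cO_E)$. Otherwise the module is free over $W(k)$, so $F$ is injective. See \cite{AM77} and \cite[II.7]{Ill79}.

From now on $E$ is reducible. Then every $\Gamma_i$ is nonzero, $H^2(E_i,\cO_{E_i})=0$, and
\begin{equation}\label{eq:coker}
H^2(E_i,W_n\cI_{\Gamma_i})=\Coker\bigl(H^1(E_i,W_n\cO)\to H^1(\Gamma_i,W_n\cO)\bigr).
\end{equation}

\emph{Case II: some $\Gamma_i$ contains an elliptic curve $C$.} The minimal resolution of $E_i$ has Kodaira dimension $-\infty$. If it is rational, then $H^1(\cO_{E_i}(-\Gamma_i))=0$, so $\Gamma_i$ is connected and equals $C$.

Otherwise the resolution is birationally ruled over a curve $B$ of positive genus. The curve $C$ dominates $B$, so $B$ is elliptic. The fibers are trees of rational curves, so all components of $\Gamma_i$ are elliptic and horizontal, of total degree two. If $C\to B$ had degree two, then $H^1(B,\cO)\to H^1(C,\cO)$ would be bijective, as $p\ne2$. This contradicts \eqref{eq:coker}, since $H^2(\cO_{E_i}(-\Gamma_i))=k$. Thus $\Gamma_i$ consists of two disjoint sections, and $H^1(E_i,W_n\cO)=H^1(B,W_n\cO)$ restricts isomorphically to each.

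In both situations \eqref{eq:coker} gives $H^2(E_i,W\cI_{\Gamma_i})\simeq H^1(C,W\cO_C)$, on which $F$ is injective. Since $E$ is connected, this description applies to every component. So there are no triple points, and the dual graph is a chain or a cycle. Mayer--Vietoris gives
\[
H^2(E,W_n\cO_E)=\Coker\Bigl(\bigoplus_iH^1(E_i,W_n\cO)\to\bigoplus_{C'}H^1(C',W_n\cO)\Bigr),
\]
where $C'$ runs over the double curves.

For a chain, this is $H^1(C,W_n\cO_C)$. For a cycle, it is the cokernel of $1-g^*$ on that group, where $g$ is the automorphism of $C$ obtained by following the rulings. We have $H^2(E,\cO_E)\ne0$ because $\omega_E\simeq\cO_E$. Hence $g$ acts trivially on $H^1(C,\cO_C)$. Since $p>3$, it is a translation, and so acts trivially on $H^1(C,W_n\cO_C)$. In either case $H^2(E,W\cO_E)\simeq H^1(C,W\cO_C)$.

\emph{Case III: every $\Gamma_i$ is a union of cycles of rational curves.} Then $F$ is bijective on $H^1(\Gamma_i,\cO)$. There are $F$-equivariant surjections
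\[
\bigoplus_iH^1(\Gamma_i,\cO)\to\bigoplus_iH^2(E_i,\cO(-\Gamma_i))\to H^2(E,\cO_E).
\]
By the $V$-filtration, $F$ is surjective on $H^2(E_i,W_n\cI_{\Gamma_i})$ and on $H^2(E,W_n\cO_E)$. These modules have finite length, so $F$ is bijective on them and on their limits.
\end{proof}

\section{Inversion of adjunction and the classification}

\subsection{The filtration by pole order}
We work in Setting \ref{set1} and assume that $X$ is not of supersingular type. For $t\in\R$ put
\[
\cW_n(t)=W_n\cO_Y(tG),\qquad \cW_n(t^-)=\bigcup_{s<t}\cW_n(s),\qquad \cK_n(t)=\cW_n(t)/\cW_n(t^-).
\]
For fixed $n$ the jumps are discrete, and for $0<\varepsilon\ll1$ we have
\begin{equation}\label{eq:cont}
\cW_n(t+\varepsilon)=\cW_n(t),\qquad \cW_n(t-\varepsilon)=\cW_n(t^-).
\end{equation}
Frobenius takes the sheaves indexed by $t$ to those indexed by $pt$. Note that $\cW_n(0^-)=W_n\cI_E$ and $\cK_n(0)=W_n\cO_E$.

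Write $\cG(t)=\cK_1(t)$. If $t\ne0$, then $tg_i\in\Q$ for at most one $i$. The sheaf $\cG(t)$ is zero unless some $tg_i$ is an integer.

\begin{lemma}\label{lem:gr}
Let $t\ne0$ and $tg_i\in\Z$. There is an $\R$-divisor $D\sim_\R tG|_{E_i}$ with $\Supp\{D\}=\Gamma_i$, and there are isomorphisms
\[
\cK_n(p^at)\simeq W_n\cO_{E_i}(p^aD)\qquad(a\ge0,\ n\ge1)
\]
compatible with $F$, $V$ and restriction.
\end{lemma}

\begin{proof}
Choose a rational function $h$ with $\ord_{E_i}h=tg_i$, and put $D=(tG-\dv h)|_{E_i}$. Multiply by $[h^{p^a}]$ and restrict the entries to $E_i$. This gives an additive map from $\cK_n(p^at)$ to $W_n(k(E_i))$, compatible with the three operators.

By the $V$-filtration it remains to identify the image when $n=1$. On the simple normal crossing locus, rounding commutes with restriction, so the map is an isomorphism onto $\cO_{E_i}(p^aD)$ there. By \eqref{eq:refl} it is so everywhere.
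\end{proof}

\begin{lemma}\label{lem:pieces}
The following hold.
\begin{enumerate}
\item $H^j(\cG(t))=0$ if $t<0$ and $j>0$, or if $t>0$ and $j<2$.
\item $F\colon H^2(\cK(t))\to H^2(\cK(pt))$ is injective for all $t>0$.
\item There is $t_0>0$ such that $F\colon H^2(\cG(t))\to H^2(\cG(pt))$ is injective for $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that some $tg_i$ is an integer. For (2), this reduction uses that $V$ identifies $\cK_{n-1}(pt)$ with $\cK_n(t)$ whenever $\cG(t)=0$, and that $V$ is injective on the groups $H^2(\cK(\cdot))$ of positive weight by (1). Let $D$ be as in Lemma \ref{lem:gr}. The pair $(E_i,\Gamma_i)$ is purely quasi-$F$-split by Proposition \ref{prop:E}.

If $t<0$, then $D$ is ample, and (1) is Lemma \ref{lem:split}(3). The case $t>0$ follows by Serre duality, because $K_{E_i}-\rd D\sim-\Gamma_i-\rd D=\rd{-D}$. Assertion (2) follows from (1) and Lemma \ref{lem:split}(2).

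For (3), consider
\[
0\to\cO_{E_i}(D)\xrightarrow{F}F_*\cO_{E_i}(pD)\to\mathcal C_t\to0.
\]
This sequence splits locally. Along $\Gamma_i$, this holds because the pair is simple normal crossing. Elsewhere, it holds because rational double points are $F$-pure for $p>5$ \cite{Har98}. So $\mathcal C_t$ is reflexive, and $H^1(\mathcal C_t)$ is dual to $H^1(\mathcal Hom(\mathcal C_t,\omega_{E_i}))$.

Up to a principal divisor, $D$ is an integral multiple of the Weil divisor class $E_i|_{E_i}$ plus a real combination of the Cartier divisors $E_j|_{E_i}$. Hence
\[
\mathcal Hom(\mathcal C_t,\omega_{E_i})\simeq\mathcal F_t\otimes L_t,
\]
where $\mathcal F_t$ belongs to a finite set of sheaves, $L_t$ is a line bundle, and $L_t+tG|_{E_i}$ stays bounded in $N^1(E_i)_\R$. As $-G$ is ample, Fujita's vanishing theorem \cite{Fuj83} gives $H^1(\mathcal C_t)=0$ for $t\gg0$.
\end{proof}

Put $M(t)=\varprojlim_nH^3_\m(\cW_n(t))$, and define $M(t^-)$ in the same way.

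\begin{lemma}\label{lem:large}
The following hold.
\begin{enumerate}
\item $M(0^-)\simeq H^3_\m(WR)$, compatibly with $F$.
\item $H^2_\m(\cW_n(t))=0$ for $t\ge0$. In particular, $V\colon M(pt)\to M(t)$ is injective.
\item $F\colon M(t)\to M(pt)$ is injective for $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:pieces}(1) and the theorem on formal functions give $R^jf_*\cO_Y(-E)=0$ for $j>0$. Hence $Rf_*W_n\cI_E$ is the ideal of $W_nR$ consisting of vectors with entries in $\m$. This ideal has finite colength, which proves (1).

The inclusion $U\to Y$ is affine, and the direct image of $\cO_U$ is $\bigcup_s\cW_1(s)$. Therefore
\[
H^j_\m(\cW_1(t))=\varinjlim_sH^{j-1}\bigl(\cW_1(s)/\cW_1(t)\bigr).
\]
For $t\ge0$, Lemma \ref{lem:pieces}(1) shows that this group vanishes when $j=2$. With \eqref{eq:V}, this proves (2).

The same lemma shows that $H^3_\m(\cW_1(t))$ has an exhaustive increasing filtration whose graded pieces are the groups $H^2(\cG(s))$ with $s>t$. By Lemma \ref{lem:pieces}(3), $F$ is injective on it for $t\ge t_0$. So an element of $M(t)$ killed by $F$ has the form $V\zeta$, and $F\zeta=0$ by (2). Repeating this shows that the element is zero.
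\end{proof}

\begin{theorem}\label{thm:inv}
In Setting \ref{set1}, if $X$ is not of supersingular type, then $F$ is injective on $H^3_\m(WR)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:large}(2), for every $t\ge0$ there is an exact sequence, compatible with Frobenius,
\begin{equation}\label{eq:lead}
0\to H^2(\cK(t))\to M(t^-)\to M(t).
\end{equation}
Take $t=0$. By Proposition \ref{prop:E} and Lemma \ref{lem:large}(1), it suffices to prove that $F$ is injective on $M(0)$.

Suppose that $\xi\in M(0)$ is nonzero and $F\xi=0$. Let $\xi_s$ be its image in $M(s)$. Then $\xi_{t_0}=0$ by Lemma \ref{lem:large}(3). Set
\[
t=\inf\{s\ge0\mid\xi_s=0\}.
\]
The first equality in \eqref{eq:cont} shows that $\xi_t$ vanishes at every finite level. So $\xi_t=0$, and therefore $t>0$.

We claim that the image of $\xi$ in $M(t^-)$ is nonzero. Choose $n$ with $p^nt/2\ge t_0$, and let $t/2<s<t$. If $\xi_s$ vanished in $H^3_\m(\cW_n(s))$, then $\xi_s=V^n\zeta$ for some $\zeta\in M(p^ns)$. Injectivity of $V$ would give $F\zeta=0$, and then $\zeta=0$ because $p^ns\ge t_0$. This contradicts $\xi_s\ne0$. Thus $\xi_s$ is nonzero at a level $n$ that does not depend on $s$. Taking $s$ close to $t$, the second equality in \eqref{eq:cont} proves the claim.

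By \eqref{eq:lead}, the image of $\xi$ is a nonzero element of $H^2(\cK(t))$ killed by $F$. This contradicts Lemma \ref{lem:pieces}(2).
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (2) implies (1). By Theorem \ref{thm:nec}(1), condition (1) implies log canonicity and the assertion about the index. So in comparing the three conditions we may assume that $(X,\Delta)$ is log canonical of index prime to $p$.

The index one cover is then tame and crepant, has zero boundary, and has a single point over $x$. This point is log canonical and is an isolated non-klt point \cite[\S2.3]{Kol13}. By (Q3) we may replace the pair by its cover, and so we are in Setting \ref{set1}.

If $X$ is of supersingular type, then it is not quasi-$F$-split, by Theorem \ref{thm:nec}(2) and Proposition \ref{prop:E}(1). Otherwise it is quasi-$F^\infty$-split, by Theorem \ref{thm:inv} and (Q1).
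\end{proof}

Corollary \ref{B} follows: apply \cite[Theorem A]{KTTWYY2} if $x$ is a klt point, and Theorem \ref{A} if it is not.

\begin{example}\label{ex}
Let $p$ be odd, let $\lambda$ be a supersingular Legendre parameter, and put $c_u=y^2z-x(x-z)(x-uz)$. Let $R$ and $R'$ be the local rings at the origin of
\[
k[x,y,z,t]/(c_{\lambda^p+t^p})\quad\text{and}\quad k[x,y,z,t]/(c_{\lambda+t}).
\]
Blowing up the $t$-axis is a log resolution of $\Spec R$. Its exceptional divisor is a smooth family of elliptic curves and has discrepancy $-1$. So $R$ is log canonical. We show that it is not quasi-$F$-split.

The Frobenius of $R$ factors through the $k[t]$-algebra map $\alpha\colon R\to R'$ that raises $x,y,z$ to their $p$-th powers. Grade by the degree in $x,y,z$. The degree zero parts of $H^3_\m(R)$ and $H^3_\m(R')$ are both $k((t))/k[[t]]$, and the former contains the socle. On these parts $\alpha$ is multiplication by the Hasse invariant of $c_{\lambda+t}$, which is nonzero and vanishes at $t=0$. So $\alpha$ is surjective in degree zero and kills the socle.

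By the $V$-filtration, $\alpha$ is surjective on the degree zero part of $H^3_\m(W_n(-))$ for every $n$. We can therefore correct a degree zero lift of a socle generator by an element in the image of $V$ so that $\alpha$ kills it. Then $F$ kills this lift, and \eqref{eq:crit} fails for every $n$.
\end{example}

\section{Anticanonical systems in arbitrary dimension}

In this section $p$ is arbitrary. We divide Frobenius by a power of $V$, and return to the original degree by multiplying with an anticanonical section. If all available sections vanished too much along a divisor, iterating this operation would produce torsion.

\begin{proof}[Proof of Theorem \ref{C}]
Write $M_l=H^d(W\cO_X(p^lK_X))$. If $H^{d-1}(\cO_X(p^lK_X))=0$ for all $l\ge0$, then $V\colon M_1\to M_0$ is injective, and so is $F\colon M_0\to M_1$ by Lemma \ref{lem:split}(2). Thus $p=VF$ is injective on $M_0$, as asserted in the statement.

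\emph{Step 1: classes supported on $E$.} Let $f\colon Y\to X$ be the normalized blow-up of an ideal whose pullback is $\cO_Y(-G)$. Choose the ideal so that $E$ is a component of $G$ and $f^{-1}(\Supp K_X)\subset\Supp G$. Then $K_Y$, chosen with $f_*K_Y=K_X$, is supported on $G$. Put $\kappa=1+\ord_EK_Y$.

Let $y\in E$ be a general closed point, with regular parameters $x_1,\dots,x_d$ such that $E=(x_1=0)$ is the only component of $G$ through $y$. In the affine case, take cohomology with support in $f(y)$ or its preimage. Put $B=\cO_{Y,y}[1/(x_1\cdots x_d)]$.

For $m\gg0$, none of the sheaves $\cO_Y(-p^amG)$ with $a\ge0$ has higher direct images. The \v Cech description of local cohomology at $y$ gives maps
\begin{multline*}
W_r(B)\to H^d_y(W_r\cO_Y(-mG))\to H^d(f_*W_r\cO_Y(-mG))\\
\to H^d(W_r\cO_X(p^lK_X)).
\end{multline*}
Here $m$ depends on $l$ but not on $r$, and the composite is unchanged when $m$ is increased. In the limit we obtain $\iota_l\colon W(B)\to M_l$.

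These maps commute with $F$. A section $\psi\in H^0(X,\cO_X((1-p^l)K_X))$ has poles on $Y$ only along $G$. So $\psi\in x_1^{\ord_E\psi}\cO_{Y,y}$, and $[\psi]\iota_l(b)=\iota_0([\psi]b)$. Fixing $m$ for $l=0$, we also get an integer $c$ such that
\begin{equation}\label{eq:kill}
\iota_0([b])=0\quad\text{for all }b\in x_1^c\,\cO_{Y,y}[1/(x_2\cdots x_d)].
\end{equation}

Let $b_0=x_1^{-\kappa}(x_2\cdots x_d)^{-1}$. This is a local generator of $\cO_Y(K_Y)$ divided by $x_1\cdots x_d$. By compatibility of residues with the trace of $f$, the class $\iota_0([b_0])$ restricts to a nonzero element $\eta$ of the socle of $H^d(\omega_X)$.

\emph{Step 2: divided Frobenius.} Let $\tilde\eta\in M_0$ be any lift of $\eta$. By \eqref{eq:crit}, $F\tilde\eta$ is not divisible by $V^n$. Hence $F\tilde\eta=V^{l-1}\xi$ for some $1\le l\le n$ and some $\xi\in M_l$ whose restriction $\bar\xi\in H^d(\cO_X(p^lK_X))$ is nonzero.

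By Serre or local duality there is $\psi\in H^0(X,\cO_X((1-p^l)K_X))$ with $\psi\bar\xi=\eta$. Then $\tilde\eta'=[\psi]\xi$ is another lift of $\eta$, and
\begin{equation}\label{eq:div}
p^{l-1}\tilde\eta'=[\psi]F^l\tilde\eta.
\end{equation}

\emph{Step 3: iteration.} A nonzero section $\psi$ of $(1-p^l)K_X$ defines the effective divisor $\Delta=\dv(\psi)/(p^l-1)-K_X$. It satisfies $(p^l-1)(K_X+\Delta)\sim0$ and
\[
a_E(X,\Delta)+1=\kappa-\frac{\ord_E\psi}{p^l-1}.
\]
If the theorem fails for $E$, then $\ord_E\psi\ge(p^l-1)\kappa+1$ for all such sections with $1\le l\le n$.

Start with $\tilde\eta_0=\iota_0([b_0])$ and repeat Step 2. This produces lifts $\tilde\eta_j$, integers $l_j$ and sections $\psi_j$. Put $b_j=\psi_jb_{j-1}^{p^{l_j}}$. By \eqref{eq:div} and induction, there are integers $J_j\ge0$ with
\[
p^{J_j}\tilde\eta_j=\iota_0([b_j]),\qquad b_j\in x_1^{j-\kappa}\cO_{Y,y}[1/(x_2\cdots x_d)].
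\]
For large $j$, equation \eqref{eq:kill} shows that $\tilde\eta_j$ is torsion. It is nonzero because it lifts $\eta$. This contradicts the hypothesis on $M_0$.
\end{proof}

\end{document}
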